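\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\SLE}{{\rm SLE}}
\newcommand{\one}{{\bf 1}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\weight}{{\mathfrak a}}
\newcommand{\exc}{\mathbf{e}}
\newcommand{\Zf}{Z^{\mathrm{free}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Finite bipolar oriented maps with large faces]{Finite bipolar oriented planar maps with large faces and stable excursions in the quadrant}
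\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bipolar oriented random planar maps with a given number of edges whose face degree is in the domain of attraction of an $\alpha$-stable law, $\alpha\in(1,2]$. We prove that the rescaled contour functions of the two encoding trees converge to an excursion in the quadrant of a correlated stable L\'evy process. The boundary lengths may be of any order up to the natural scale, and in particular may be bounded. For $\alpha<2$, a scaling limit was previously known only for the infinite volume map. We also give an exact formula for the partition function and find its asymptotics, which have polynomial exponent $2+4/\alpha$. Finally, we identify the Benjamini-Schramm limit for all face weights of at most exponential growth, with sublinear or linear boundary lengths.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
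\tableofcontents

\parindent 0 pt
\setlength{\parskip}{0.20cm plus1mm minus1mm}

\section{Introduction}

\subsection{Overview and setting}

A \emph{bipolar oriented planar map} is a planar map with directed edges which has no directed cycle, exactly one source, and exactly one sink, both of them on the outer face. These two poles split the outer boundary into a western and an eastern arc. Kenyon, Miller, Sheffield, and Wilson \cite{kmsw} showed that such a map is encoded by a lattice path in the quadrant $\N_0^2$, whose coordinates are the contour functions of its southeast and northwest trees. For random maps with fixed boundary lengths whose face degree has a finite third moment, they deduced from the theory of walks in cones \cite{dw,duw} that the path converges to a Brownian excursion in the quadrant. By the mating of trees \cite{dms}, this excursion encodes $\SLE_{12}$ on a $\sqrt{4/3}$-Liouville quantum gravity (LQG) sphere.

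Kavvadias and Miller \cite{km1} initiated the study of bipolar oriented maps with \emph{large faces}. They give a face of degree $k$ the weight $C_0L^{-k}k^{-\alpha-2}$, where $\alpha\in(1,2)$ and $C_0$ has its critical value. They prove that the map with $n$ edges and both boundary lengths of order $n^{1/\alpha}$ has a Benjamini-Schramm limit \cite[Theorem~1.2]{km1}, and that the walk which encodes this \emph{infinite} map converges to a two-dimensional stable L\'evy process $W$ \cite[Theorem~1.3]{km1}. In \cite{km2} they show that $W$ encodes an $\SLE_\kappa(\kappa-4)$ on a $\sqrt\kappa$-LQG wedge, where $\alpha=4/\kappa-1$.

The main purpose of this work is to obtain the scaling limit of the \emph{finite} maps. The walk of the infinite map has independent steps, whereas that of a finite map is conditioned to remain in the quadrant and to start and end on its boundary, possibly at the corner. The results of \cite{dw,duw} require finite variance. Walks with infinite variance in cones were studied by Cygan, Denisov, Palmowski, and Wachtel \cite{cdpw}, but they assume that the steps have a density close to that of an isotropic stable law, which excludes the walks considered here.

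Our starting point is that these walks are exactly solvable. This was discovered by Bousquet-M\'elou, Fusy, and Raschel \cite{bfr}, who computed their generating functions in the quadrant and proved that the partition function has polynomial correction $n^{-4}$ when the face degrees are bounded. We combine an exact formula for the probability of staying in the quadrant with a multiscale argument. This covers the whole stable domain of attraction and requires no regularity of the individual weights.

\subsection{Main results}

Throughout, $(\weight_k)_{k\ge2}$ are non-negative weights such that $\weight_k>0$ for some $k\geq3$ and $\sum_k\weight_kz^k$ has a positive radius of convergence. The weight of a map is the product of $\weight_{\deg f}$ over its inner faces $f$. Let $Z_n(b,c)$ be the total weight of the bipolar oriented maps with $n+1$ edges, with $b+1$ edges on the western boundary and $c+1$ on the eastern boundary. These maps correspond to the paths $S_k=(X_k,Y_k)$, $0\le k\le n$, from $(0,b)$ to $(c,0)$ in $\N_0^2$ whose steps $s$ and step weights $\weight(s)$ are given by
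\[ \weight(1,-1)=1\qquad\text{and}\qquad \weight(-i,j)=\weight_{i+j+2}\quad\text{for}\quad i,j\geq 0.\]
Let $\iota=\gcd\{k:\weight_k>0\}$. The degrees of the inner faces add up to $2n-b-c$, so $Z_n(b,c)=0$ unless $\iota$ divides $2n-b-c$. \emph{All limits are taken along triples $(n,b_n,c_n)$ with this divisibility property.} We let $G_n$ be a map with parameters $(n,b_n,c_n)$, sampled with probability proportional to its weight. The proofs will show that $Z_n(b_n,c_n)>0$ for large $n$ in each of the limit theorems below.

We begin with the local limit, which needs no further assumption on the weights. Let $\mathcal C$ be the interior of the convex hull of the steps of positive weight. It contains $0$, and it equals $\{x<1,\ y>-1\}$ if infinitely many $\weight_k$ are positive. For $d=(\gamma,-\beta)\in\mathcal C$ with $\beta,\gamma\geq0$, set
\begin{equation}\label{eq:tilt}
\mathcal L(\theta)=\sum_s\weight(s)e^{\theta\cdot(s-d)}\quad\text{for }\theta\in\R^2,\qquad \mu_d(s)=\frac{\weight(s)e^{\theta_*\cdot(s-d)}}{\mathcal L(\theta_*)},
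\end{equation}
where $\theta_*$ is the unique minimizer of $\mathcal L$. Let $(G,\rho)$ be the graph encoded by a bi-infinite sequence of independent steps of law $\mu_d$, conditioned so that step $0$ is $(1,-1)$ and rooted at the vertex which corresponds to that step (see Section~\ref{subsec:limit}).

\begin{theorem}\label{thm:local}
Suppose that $b_n/n\to\beta$ and $c_n/n\to\gamma$ with $d=(\gamma,-\beta)\in\mathcal C$. Then $G_n$, rooted at a uniform vertex, converges to $(G,\rho)$ in the Benjamini-Schramm sense. Moreover, for each $r\in\N$, $\epsilon>0$, and finite rooted graph $G'$, the proportion of vertices of $G_n$ whose ball of radius $r$ is isomorphic to $G'$ is within $\epsilon$ of $\p[B_G(\rho,r)\cong G']$, off an event whose probability is exponentially small in $n$.
\end{theorem}

We call the weights \emph{critical} if $\sum_k\binom{k-1}{2}\weight_k\lambda^k=1$ for some $\lambda>0$. In this case we set
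\[ \omega=\lambda^{-2}+\sum_{k\ge2}(k-1)\weight_k\lambda^{k-2},\qquad p_0=\lambda^{-2}/\omega,\qquad p_k=\weight_k\lambda^{k-2}/\omega .\]
The law which gives mass $p_0$ to $(1,-1)$ and $p_{i+j+2}$ to $(-i,j)$ is centered, so it equals $\mu_0$ by Jensen's inequality. The infinite map of \cite{km1} is therefore the local limit for all boundary lengths which are $o(n)$.

Let $K$ be the degree of the face created by a step of law $\mu_0$, with $K=0$ for the step $(1,-1)$. Thus $\p[K=k]=(k-1)p_k$ for $k\geq2$ and $\E[K]=2$. Our assumption for the scaling limit is that
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{the weights are critical and $K$ is in the domain of attraction}\\
\text{of an $\alpha$-stable law with $\alpha\in(1,2]$.}
\end{gathered}
\end{equation}
Then $\psi(s)=\E[e^{-s(K-2)}]-1$ is regularly varying at $0$ with index $\alpha$ \cite[Chapter~8]{bgt}. We fix a non-decreasing sequence of positive integers $a_n$ such that $n\psi(1/a_n)\to\alpha+1$. It is regularly varying with index $1/\alpha$, and for the weights of \cite{km1} it is asymptotic to a multiple of $n^{1/\alpha}$. Let $W=(W^1,W^2)$ be the centered L\'evy process with
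\begin{equation}\label{eq:W}
\log\E\big[e^{s_1W^1_1-s_2W^2_1}\big]=(\alpha+1)\int_0^1(rs_1+(1-r)s_2)^\alpha dr=\frac{s_1^{\alpha+1}-s_2^{\alpha+1}}{s_1-s_2}
\end{equation}
for $s_1,s_2\ge0$, and let $g$ be the density of $W_1$. For $\alpha<2$ the L\'evy measure of $W$ is a multiple of $(y-x)^{-\alpha-2}\one_{x<0<y}\,dxdy$, so $W$ is the process of \cite{km1} up to normalization. For $\alpha=2$ it is a Brownian motion with correlation $-1/2$.

We rescale a path $(S_0,\dots,S_n)$ by setting $S^{(n)}_t=a_n^{-1}S_{\lfloor(n+1)t\rfloor\wedge n}$ for $t\in[0,1]$, so that every edge of the map receives the same amount of time. Convergence of paths refers to the Skorokhod topology on $D=D([0,1],\R^2)$. The following is our principal result.

\begin{theorem}\label{thm:scaling}
Assume~\eqref{eq:hyp} and let $A,B\in[0,\infty)$.
\begin{enumerate}[(i)]
\item The bridge of $W$ of duration $1$ from $(0,A)$ to $(B,0)$, conditioned to stay in $[-\epsilon,\infty)^2$, converges in law as $\epsilon\to0$ to a process $\exc^{A,B}$.
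\item If $b_n/a_n\to A$ and $c_n/a_n\to B$, then the rescaled path $S^{(n)}$ which encodes $G_n$ converges in law to $\exc^{A,B}$.
\end{enumerate}
\end{theorem}

The case $A,B>0$ contains the finite maps considered in \cite{km1}. The case $A=B=0$ contains maps with fixed boundary lengths, and in particular maps on the sphere. For $\alpha=2$ the theorem removes the third moment assumption of \cite{kmsw}. Since $Y-X$ has steps $K-2$, the condition on $K$ in~\eqref{eq:hyp} is already necessary for the unconditioned walk to converge to $W$. It also follows that the ranked face degrees of $G_n$, divided by $a_n$, converge to the ranked jumps of the second coordinate of $\exc^{A,B}$ minus the first.

Our last result concerns the partition function. Let $\Zf_n(x,y)$ be the total weight of all paths with $n$ steps from $0$ to $(x,y)$, with no constraint.

\begin{theorem}\label{thm:count}
For all weights and all $n,b,c\geq0$,
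\begin{equation}\label{eq:exact}
Z_n(b,c)=\sum_{k=1}^{c+1}\frac{b-c+2k}{(n+1)(n+2)}\Big(\Zf_{n+2}(c+2,-b-2)-\Zf_{n+2}(c+2-k,-b-2-k)\Big).
\end{equation}
If~\eqref{eq:hyp} holds, $b_n/a_n\to A$, and $c_n/a_n\to B$ with $A,B\in[0,\infty)$, then
\begin{equation}\label{eq:asymp}
Z_n(b_n,c_n)\sim\frac{\iota\,\Phi(A,B)}{p_0^2}\,(b_n+1)(b_n+2)(c_n+1)(c_n+2)\,\frac{\omega^n\lambda^{b_n+c_n}}{n^2a_n^4}.
\end{equation}
Here $\Phi(A,B)>0$ is given by~\eqref{eq:Phi} and depends only on $\alpha,A,B$. In particular, $\Phi(0,0)=-\frac14(\partial_x+\partial_y)^2g(0)$.
\end{theorem}

For the weights of \cite{km1} and fixed boundary lengths, the polynomial correction is thus $n^{-2-4/\alpha}$. For triangulations with $b=c=0$ and $n=3k$, \eqref{eq:exact} is Tutte's formula $2(3k)!/(k!(k+1)!(k+2)!)$ \cite{tutte}.

As in \cite{kmsw,km1}, the scaling limit is that of the contour functions. In view of \cite{km2} we expect $\exc^{A,B}$ to encode an $\SLE_\kappa(\kappa-4)$ type curve on a finite volume LQG surface when $\alpha<2$. We do not prove this identification, and we do not study the scaling of graph distances.

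\subsection{Outline}

Section~\ref{sec:prelim} reviews the encoding and treats the unconditioned walk. In Section~\ref{sec:exact} we prove two exact formulas. We use the first of them in Section~\ref{sec:corner} to control the conditioned walk as it leaves the corner. Theorems~\ref{thm:scaling} and~\ref{thm:count} are completed in Section~\ref{sec:scaling}, and Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}.

\section{Bipolar oriented maps and their lattice paths}\label{sec:prelim}

\subsection{Reading the graph from the path}\label{subsec:graph}

We will use the following result of \cite{kmsw}.

\begin{theorem}
Bipolar oriented maps with $n+1$ edges and with $b+1$ western and $c+1$ eastern boundary edges are in bijection with paths of $n$ steps from $(0,b)$ to $(c,0)$ in $\N_0^2$ with steps $(1,-1)$ and $(-i,j)$, $i,j\geq0$. The steps $(1,-1)$ correspond to the vertices other than the poles, and a step $(-i,j)$ corresponds to an inner face of degree $i+j+2$.
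\end{theorem}

The sewing procedure which defines the bijection produces the edges $e_0,\dots,e_n$ in order, and can be described with two stacks of vertices. At time $m$, the lower stack has $X_m+1$ vertices with the source at its base, the upper stack has $Y_m+1$ vertices with the sink at its base, and $e_m$ goes from the top of the lower stack to the top of the upper stack. A step $(1,-1)$ moves the top vertex of the upper stack to the lower stack. A step $(-i,j)$ removes $i$ vertices from the lower stack and puts $j$ new vertices on the upper stack. If step $k$ (from $S_{k-1}$ to $S_k$) is $(1,-1)$, we write $v_k$ for the vertex which it moves. Then $e_m$ goes from $v_{k_-(m)}$ to $v_{k_+(m)}$, where
\begin{equation}\label{eq:ends}
k_-(m)=\max\{k\le m:X_{k-1}<X_m\}\quad\text{and}\quad k_+(m)=\min\{k>m:Y_k<Y_m\}.
\end{equation}
If one of these sets is empty, the corresponding endpoint is a pole.

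A sum of $n$ steps of positive weight lies in $\Lambda_n=\{(x,y)\in\Z^2:y-x+2n\in\iota\Z\}$. The differences of such steps generate the lattice $\Lambda_0$. Indeed, they include $(1,1)$ and, whenever $\weight_k>0$, a vector with $y-x=k$.

\subsection{The unconditioned walk}

From here until the end of Section~\ref{sec:scaling} we assume~\eqref{eq:hyp}. Under $\p_w$, the walk $S=(X,Y)$ starts from $w$ and has step law $\mu_0$, and $\p=\p_0$. We let $\tau$ be its exit time from $\N_0^2$ and write
\[ P_n(w)=\p[S_n=w],\qquad Q_n(w,w')=\p_w[\tau>n,\ S_n=w'],\qquad H_n(w)=\p_w[\tau>n].\]
Note that $H_n(w)$ is non-increasing in $n$ and non-decreasing in each coordinate of $w$. A path with $n$ steps and displacement $(x,y)$ has probability $\omega^{-n}\lambda^{y-x}$ times its weight. Hence the path of $G_n$ is $S$ under $\p_{(0,b_n)}[\,\cdot\,|\,\tau>n,S_n=(c_n,0)]$, and
\begin{equation}\label{eq:ZQ}
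Z_n(b,c)=\omega^n\lambda^{b+c}Q_n((0,b),(c,0)).
\end{equation}
For $w=(x,y)$ let $\wh w=(y,x)$. The \emph{reversal} $(\wh S_{n-k})_{0\le k\le n}$ of a path has the same probability as the path, so $Q_n(w,w')=Q_n(\wh w',\wh w)$ and $P_n(x,y)=P_n(-y,-x)$.

We write $\ol X_n$ and $\ul X_n$ for the maximum and minimum of $X$ on $[0,n]$, and likewise for $Y$. The norm $|\cdot|$ is the maximum norm. The constants in $\lesssim$ and $\asymp$, and those denoted by $C$, depend only on the weights, on $(a_n)$, and on any exponents which have been fixed. Potter's bounds \cite[Theorem~1.5.6]{bgt} give
\begin{equation}\label{eq:potter}
(m/k)^{1/3}\lesssim a_m/a_k\lesssim m/k\quad\text{for}\quad k\le m .
\end{equation}
Together with the inequality $\E[\min(K^2/\ell^2,1)]\lesssim\psi(1/\ell)$ for $\ell\geq1$, they also give
\begin{equation}\label{eq:trunc}
k\,\E[K^2;K\le a_k]\lesssim a_k^2\quad\text{and}\quad k\,\E[K^s;K>a_k]\lesssim a_k^s\quad\text{for}\quad 0\le s<\alpha .
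\end{equation}

The generating function of a step is a divided difference:
\begin{equation}\label{eq:chi}
\chi(u,v):=\E[u^{-X_1}v^{Y_1}]=\frac{p_0}{uv}+\sum_{i,j\ge0}p_{i+j+2}u^iv^j=\frac{F(u)-F(v)}{u-v},
\end{equation}
where $F(u)=-p_0/u+\sum_{k\ge2}p_ku^{k-1}$. Let $\phi(\theta)=\E[e^{i\theta\cdot S_1}]$ and let $\mathcal D$ be the Voronoi cell of $0$ in the lattice $\{\theta:\theta\cdot\Lambda_0\subseteq2\pi\Z\}=\{|\phi|=1\}$. Fourier inversion reads
\begin{equation}\label{eq:fourier}
P_n(w)=\frac{\iota}{4\pi^2}\int_{\mathcal D}\phi(\theta)^ne^{-i\theta\cdot w}d\theta\quad\text{for}\quad w\in\Lambda_n .
\end{equation}

\begin{lemma}\label{lem:free}
\begin{enumerate}[(i)]
\item Under $\p$, the process $(a_n^{-1}S_{\lfloor nt\rfloor})_{t\geq0}$ converges in law to $W$. Moreover, $\p[\ol X_n\geq Ra_n]\lesssim e^{-R}$ for $R\geq0$.
\item For all $z\in\R^2$ and $\epsilon>0$ we have $\p[\sup_{t\le1}|W_t-tz|<\epsilon]>0$. The density $g$ is smooth, bounded, and positive.
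\item We have $|\phi(\theta)|^n\le Ce^{-a_n|\theta|/C}$ on $\mathcal D$, and $\sup_{w\in\Lambda_n}|a_n^2P_n(w)-\iota g(w/a_n)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\chi(u,v)=\int_0^1F'(ru+(1-r)v)dr$ and $F'(u)=\E[u^{K-2}]$. Since $n\psi(s/a_n)\to(\alpha+1)s^\alpha$ locally uniformly, $n\log\chi(e^{-s_1/a_n},e^{-s_2/a_n})$ converges to~\eqref{eq:W} for $s_1,s_2\ge0$. After tilting by $e^{x-y}$, the moment generating functions of $S_n/a_n$ thus converge near $0$. The tilted laws converge weakly, so the untilted laws converge vaguely, and hence weakly, to the law of $W_1$. Functional convergence follows by Skorokhod's theorem for random walks. The tail bound is Doob's inequality for $e^{X_k/a_n}$.

(ii) The first claim is classical for $\alpha=2$. For $\alpha<2$ write $W_t=M^\delta_t+J^\delta_t+tm_\delta(1,-1)$, where $J^\delta$ is the sum of the jumps of norm larger than $\delta$ and $M^\delta$ is an independent martingale. As $\delta\to0$ we have $m_\delta\to\infty$ and $\sup_{t\le1}|M^\delta_t|\to0$ in probability. For small $\delta$, the vector $z'=z-m_\delta(1,-1)$ lies in $\{x<0<y\}$ and there is an integer $N$ with $2\delta\le|z'|/N\le4\delta$. With positive probability $J^\delta$ makes exactly one jump in each interval $((l-1)/N,l/N]$, and these jumps are so close to $z'/N$ that $\sup_{t\le1}|J^\delta_t-tz'|\le5\delta$. This proves the first claim.

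In particular $W_1$ is a genuinely two-dimensional stable vector, so $|\E[e^{i\theta\cdot W_1}]|\le e^{-|\theta|^\alpha/C}$ and $g$ is smooth and bounded. The set $\{g>0\}$ is open and dense. As $g$ is a rescaling of $g*g$, it is positive everywhere.

(iii) The bound is trivial for $|\theta|<1/a_n$. Let $\theta_0$ be small and $1/a_n\le|\theta|\le\theta_0$. The least $k$ with $a_k|\theta|\geq1$ is large and satisfies $k\le n$ and $a_k|\theta|\le2$. By (i), $|\phi(\theta)|^k\le e^{-1/C}$, and $n/k\gtrsim a_n|\theta|$ by~\eqref{eq:potter}. On the rest of $\mathcal D$ we use that $|\phi|$ is bounded away from $1$ and $n\gtrsim a_n$. The local limit theorem follows from~\eqref{eq:fourier} by dominated convergence.
\end{proof}

Each of $W^1,W^2$ is a stable process for which $0$ is regular for both half-lines. Its infimum on a fixed interval $[0,t]$ is therefore negative, has a continuous law, and is attained at a unique time; see \cite[Chapters~VI--VIII]{bertoin}. In particular, Lemma~\ref{lem:free} implies that
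\begin{equation}\label{eq:nearbd}
\lim_{\delta\to0}\limsup_{n\to\infty}\ \sup\{H_n(x,y):\min(x,y)\le\delta a_n\}=0 .
\end{equation}

Let $W^{z,z'}$ be the bridge of $W$ of duration $1$ from $z$ to $z'$. For $z,z'\in[0,\infty)^2$, let $\mathcal B^{z,z'}$ be $g(z'-z)$ times its law, restricted to the paths which stay in $[0,\infty)^2$. Let $g^+(z,z')$ be the total mass of $\mathcal B^{z,z'}$.

\begin{lemma}\label{lem:bridge}
Suppose that $w_n,w_n'\in\N_0^2$, $w_n'-w_n\in\Lambda_n$, $w_n/a_n\to z$, and $w_n'/a_n\to z'$. Then the measures $a_n^2\,\p_{w_n}[S^{(n)}\in\cdot\,,\ \tau>n,\ S_n=w_n']$ converge weakly to $\iota\mathcal B^{z,z'}$. The function $g^+$ is continuous, and it is positive when $z,z'\in(0,\infty)^2$.
\end{lemma}

\begin{proof}
We use the standard argument for bridges (cf.\ \cite{liggett}). Fix $t<1$ and let $m=\lfloor tn\rfloor$. Up to time $m$, the walk conditioned on $S_n=w_n'$ has density $P_{n-m}(w_n'-S_m)/P_n(w_n'-w_n)$ with respect to $\p_{w_n}$. By Lemma~\ref{lem:free}, it converges to $W^{z,z'}$ on $[0,t]$. The same applies to its reversal. The discrete bridges are therefore tight in $D$ and converge to $W^{z,z'}$. The first halves of $W^{z,z'}$ and of its reversal are absolutely continuous with respect to $W$, so a.s.\ neither coordinate of $W^{z,z'}$ has infimum $0$. This gives the convergence. As it holds for all approximating sequences, $g^+$ is continuous.

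Let $z,z'\in(0,\infty)^2$. The function $g^+(z,\cdot)$ is the density of $z+W_1$ on the event that $z+W$ stays in the quadrant up to time $1$. By Lemma~\ref{lem:free}(ii), it is positive on a dense open subset of the quadrant. Fatou's lemma applied to $Q_{2n}(w,w')=\sum_yQ_n(w,y)Q_n(\wh w',\wh y)$ now gives
\[ g^+(2^{-1/\alpha}z,2^{-1/\alpha}z')\gtrsim\int g^+(z,y)g^+(\wh z',\wh y)dy>0 .\qedhere\]
\end{proof}

\section{Exact formulas}\label{sec:exact}

In this section we compute $H_n(0,b)$ and prove~\eqref{eq:exact}. The two generating functions~\eqref{eq:gf1} and~\eqref{eq:gf2} which appear on the way are versions of formulas from \cite{bfr}. We give short derivations of them using martingales.

For $t\in(0,1)$ let $\Theta(u)=u-tF(u)$, so that by~\eqref{eq:chi},
\begin{equation}\label{eq:kernel}
(u-v)(1-t\chi(u,v))=\Theta(u)-\Theta(v).
\end{equation}
For $0<|v|\le1$, define $f_v(x)=0$ for $x<0$ and
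\[ \sum_{x\geq0}f_v(x)u^x=\frac1{u(t\chi(u,v)-1)} .\]
The right side is analytic at $u=0$, and $f_v(0)=v/(tp_0)$. Multiplying by $t\chi(u,v')-1$, we see that for $x\geq0$ and $0<|v'|\le1$,
\begin{equation}\label{eq:harm}
t\,\E\big[f_v(x+X_1)(v')^{Y_1}\big]-f_v(x)=[u^{x+1}]\,\frac{t\chi(u,v')-1}{t\chi(u,v)-1}.
\end{equation}
In particular, the left side vanishes when $v'=v$.

\subsection{The survival probability}

\begin{proposition}\label{prop:survival}
For $n,b\geq0$ let
\[ h_n(b)=\frac1{p_0(n+1)}\sum_{k=1}^{b+1}k\,\p[X_{n+1}=k].\]
Then $H_n(0,b)=h_n(b)=\p[\ul X_n\geq0,\ X_n\le b]$.
\end{proposition}

\begin{proof}
The steps of $X$ are at most $1$. By the ballot theorem, the probability that $X_1,\dots,X_{n+1}>0$ and $X_{n+1}=k$ is $\frac k{n+1}\p[X_{n+1}=k]$. On this event the first step is $(1,-1)$, and removing it gives the second equality.

The function $u\chi(u,1)=\E[u^{1-X_1}]$ is a probability generating function. By Rouch\'e's theorem, $u(t\chi(u,1)-1)$ has exactly one zero $\zeta$ in the unit disk, and $\zeta\in(0,1)$. By~\eqref{eq:kernel} we have $\Theta(\zeta)=\Theta(1)$, and therefore
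\[ (u-\zeta)(t\chi(u,\zeta)-1)=(u-1)(t\chi(u,1)-1).\]
This has two consequences. First, $\sum_xf_\zeta(x)u^x$ converges in the open unit disk, so $f_\zeta$ grows subexponentially. Second, for $v=\zeta$ and $v'=1$ the right side of~\eqref{eq:harm} is $[u^{x+1}]\frac{\zeta-u}{1-u}=\zeta-1$.

It follows that $\varphi(x,y)=f_\zeta(x)(1-\zeta^{y+1})/(1-\zeta)$ satisfies $\varphi(w)=1+t\E_w[\varphi(S_1)]$ on $\N_0^2$. It vanishes at $S_\tau$, because either $X_\tau<0$ or $Y_\tau=-1$. Since $X_n\le X_0+n$, we have $t^n\E_w[\varphi(S_n);\tau>n]\to0$. Iterating thus gives $\varphi(w)=\sum_nt^nH_n(w)$, and in particular
\begin{equation}\label{eq:gf1}
\sum_{n\geq0}t^nH_n(0,b)=\frac1{tp_0}\sum_{k=1}^{b+1}\zeta^k .
\end{equation}
To finish, Lagrange inversion gives $[t^{n+1}]\zeta^k=\frac k{n+1}\p[X_{n+1}=k]$.
\end{proof}

The walk $X$ is aperiodic and $W^1_1$ has a positive continuous density. The one-dimensional local limit theorem and Lemma~\ref{lem:free}(i) therefore give
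\begin{gather}
h_n(b)\asymp\frac{\min(b+1,a_n)^2}{na_n}\quad\text{for}\quad n\geq1,\ 0\le b\le\infty,\label{eq:h1}\\
\frac n{a_n}h_n(b_n)\to\frac1{p_0}\E[W^1_1;\,0<W^1_1\le A]\quad\text{if}\quad b_n/a_n\to A\in(0,\infty].\label{eq:h2}
\end{gather}
Here $h_n(\infty)=\p[\ul X_n\geq0]$.

\subsection{The partition function}

\begin{proof}[Proof of~\eqref{eq:exact}]
Both sides involve only finitely many of the weights, and finitely supported weights satisfy~\eqref{eq:hyp}. We may therefore work with the walk $S$. Fix $b$, take $t>0$ small, and set $r=\sqrt{tp_0}$ and $R_c=\sum_nt^nQ_n((0,b),(c,0))$. In Step~1 we find a linear relation between the $R_c$, in Step~2 we invert it, and in Step~3 we extract coefficients. We write $\oint$ for $(2\pi i)^{-1}$ times the integral over $|v|=r$.

\noindent{\it Step 1.} We have $u(t\chi(u,v)-1)=r^2/v-u+tu\chi_+(u,v)$, where $\chi_+$ is the double sum in~\eqref{eq:chi} and $|\chi_+|\le1$. For $|v|=r$ and $|u|\le r/2$ this has modulus at least $r/4$, so $|f_v(x)|\le(4/r)(2/r)^x$. By~\eqref{eq:harm}, the process $t^nf_v(X_n)v^{Y_n}$ stopped at $\tau$ is a martingale. Under $\p_{(0,b)}$ we have $X_n\le n$, and $2t/r<1$, so optional stopping applies. Only exits from some $(c,0)$ to $(c+1,-1)$ contribute, and we get
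\begin{equation}\label{eq:linear}
v^{b+2}=t^2p_0^2\sum_{c\geq0}R_cf_v(c+1),
\end{equation}
with uniform convergence on $|v|=r$.

\noindent{\it Step 2.} For $r/3<|v|<1$, the equation $t\chi(u,v)=1$ has a unique solution $u=U(v)$ with $|u|<1/2$, by Rouch\'e's theorem. It is analytic in $v$ and $U(v)=(r^2/v)(1+O(t))$. Near $|v|=r$, the symmetry of $\chi$ gives $U(U(v))=v$, and~\eqref{eq:kernel} gives $\Theta(U(v))=\Theta(v)$. Let $\sigma_c=\sum_{i+j=c}v^iU^j$ and $m_c(v)=-\Theta'(v)U\sigma_c$. We claim that
\begin{equation}\label{eq:dual}
\oint f_v(x)m_c(v)dv=\one_{x=c+1}.
\end{equation}
Multiply the left side by $u^x$, with $u\ne0$ very small, and sum over $x$. By~\eqref{eq:kernel} and the identity $U\sigma_c=\sigma_{c+1}-v^{c+1}$, the result is
\[ \oint\Big(\sigma_{c+1}-\frac{vU\sigma_c}u\Big)\frac{d\Theta(v)}{\Theta(u)-\Theta(v)}+\oint v^{c+1}\frac{d\Theta(v)}{\Theta(v)-\Theta(u)} .\]
Since $u$ is very small, \eqref{eq:kernel} shows that the only zero of $\Theta(v)-\Theta(u)$ in $0<|v|\le3r$ is the simple zero $v=u$. The second integral is therefore $u^{c+1}$. The form in the first integral is holomorphic in $r/3<|v|<3r$ and invariant under $v\mapsto U(v)$. This substitution takes the circle $|v|=r$ to a loop of winding number $-1$ in that annulus. The first integral thus equals its own negative and vanishes, which proves~\eqref{eq:dual}.

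Differentiating~\eqref{eq:kernel} in $v$ gives $-\Theta'(v)=t(v-U)\chi_v(U,v)$, where subscripts on $\chi$ denote partial derivatives. Let $N(u,v)=uv^{b+2}(u^{c+1}-v^{c+1})$. Then~\eqref{eq:linear} and~\eqref{eq:dual} yield
\begin{equation}\label{eq:gf2}
tp_0^2R_c=-\oint(N\chi_v)(U(v),v)dv .
\end{equation}

\noindent{\it Step 3.} Move the contour in~\eqref{eq:gf2} to $|v|=1/2$. The function $J=N\chi_v$ is analytic at $u=0$, so Lagrange inversion and an integration by parts give
\[ [t^{n+1}]J(U,v)=\frac1{n+1}\Res_u[\chi^{n+1}\partial_uJ]=-\Res_u[J\chi_u\chi^n].\]
Writing $\Res$ for the coefficient of $u^{-1}v^{-1}$, we obtain $p_0^2Q_n((0,b),(c,0))=\Res[N\chi_u\chi_v\chi^n]$. Applying $\partial_u\partial_v$ to $(u-v)\chi=F(u)-F(v)$ shows that $(u-v)\chi_{uv}=\chi_u-\chi_v$. Hence
\[ (n+1)(n+2)\chi_u\chi_v\chi^n=\Big(\partial_u\partial_v-\frac{\partial_u-\partial_v}{u-v}\Big)\chi^{n+2}.\]
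We integrate by parts to move the derivatives onto $N$. Since $N/(u-v)=\sum_{l=0}^cu^{c+1-l}v^{b+2+l}$, we have
\[ \partial_u\partial_vN+(\partial_u-\partial_v)\frac N{u-v}=(b+2)(c+1)u^{c+1}v^{b+1}-\sum_{k=1}^{c+1}(b-c+2k)u^{c+1-k}v^{b+1+k}.\]
As $\sum_{k=1}^{c+1}(b-c+2k)=(b+2)(c+1)$, we conclude that
\begin{multline}\label{eq:exactP}
p_0^2(n+1)(n+2)\,Q_n((0,b),(c,0))\\
=\sum_{k=1}^{c+1}(b-c+2k)\big(P_{n+2}(c+2,-b-2)-P_{n+2}(c+2-k,-b-2-k)\big).
\end{multline}
At each of the points on the right we have $P_{n+2}=p_0^2\omega^{-n}\lambda^{-b-c}\Zf_{n+2}$. By~\eqref{eq:ZQ}, this is~\eqref{eq:exact}.
\end{proof}

\section{Estimates near the corner}\label{sec:corner}

We now show that a walk which starts near the corner and is conditioned to survive for a long time is, at every intermediate scale, neither too far out nor too close to the axes. Let $\mathcal S=\{(0,y):y\in\N_0\}\cup\{(x,x):x\in\N_0\}$. The diagonal is included in order to prove part (i) of Theorem~\ref{thm:scaling}. Let
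\[ E_{m,M}=\Big\{\max_{k\le m}|S_k|>Ma_m\Big\}\cup\big\{\min(X_m,Y_m)<a_m/M\big\}.\]

\begin{proposition}\label{prop:tight}
For each $\epsilon>0$ there exist $M,m_*$ such that $\p_w[E_{m,M}\,|\,\tau>n]\le\epsilon$ whenever $m\geq m_*$, $n\geq4m$, $w\in\mathcal S$, and $|w|\le a_m$.
\end{proposition}

Let us describe the strategy. Lemma~\ref{lem:upper} shows that the conditioning favors large values of $Y_m$ by at most a quadratic factor. The steps of $Y$ need not have a second moment. However, a large face is split uniformly between the two coordinates, and the walk survives it only if the share of $X$ is small. This gains one moment (Lemma~\ref{lem:block}), which is enough because $\alpha+1>2$. In Lemma~\ref{lem:moments} we sum the resulting bound over dyadic scales. We fix $p\in(2,\alpha+1)$ for the rest of this section.

\begin{lemma}\label{lem:upper}
For $n,k\geq1$ and $(x,y)\in\N_0^2$ with $x\le a_k$,
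\begin{equation}\label{eq:U0}
H_n(x,y)\lesssim\frac k{a_k}\cdot\frac{\min(y+a_k,a_n)^2}{na_n}.
\end{equation}
Consequently, for all $n,m\geq1$ and $(x,y)\in\N_0^2$,
\begin{align}
H_n(x,y)&\lesssim\Big(1+\frac x{a_m}\Big)^3\frac m{a_m}\cdot\frac{a_n}n,\label{eq:U1}\\
H_n(x,y)&\lesssim\Big(1+\frac x{a_m}\Big)^5\Big(1+\frac y{a_m}\Big)^2\frac{ma_m}{na_n}.\label{eq:U2}
\end{align}
\end{lemma}

\begin{proof}
It is enough to prove~\eqref{eq:U0} for large $k$. The two identities of Proposition~\ref{prop:survival} and~\eqref{eq:h2} give
\[ \p[\ul X_k\geq0,\ \ul Y_k\geq-2a_k,\ X_k>a_k]\geq h_k(2a_k)-h_k(a_k)\gtrsim a_k/k .\]
On this event, the walk translated by $(0,y+2a_k)$ survives for $k$ steps and ends at a point which dominates $(x,y)$. Thus $h_n(y+2a_k)\geq h_{n+k}(y+2a_k)\gtrsim(a_k/k)H_n(x,y)$, and~\eqref{eq:U0} follows from~\eqref{eq:h1}. For the other two bounds, take the least $k\geq m$ with $a_k\geq x$. Then $a_k\lesssim a_m+x$, and $k\lesssim(1+x/a_m)^3m$ by~\eqref{eq:potter}.
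\end{proof}

\begin{lemma}\label{lem:block}
For $k\geq1$ and $w=(x,y)\in\N_0^2$,
\[ \E_w\big[(1+\ol X_k/a_k)^3(\ol Y_k-y)^p;\ \tau>k\big]\lesssim a_k^p(1+x/a_k)^{p+3}.\]
\end{lemma}

\begin{proof}
For $R\in\N$ let $F_R=\{(R-1)a_k\le\ol X_k-x<Ra_k\}$ and $L=R(1+x/a_k)$. By Lemma~\ref{lem:free}(i), $\p_w[F_R]\lesssim e^{-R}$. On $F_R\cap\{\tau>k\}$, every step $(-i,j)$ up to time $k$ has $i\le\ol X_k\le La_k$. Hence $Y-y$ agrees on this event with the walk $Y'$ in which the steps $(-i,j)$ with $i>La_k$ are replaced by $0$.

A step $\eta$ of $Y'$ has $\E[\eta]\le0$. Given $K\geq2$, the variable $i$ is uniform on $\{0,\dots,K-2\}$, so $\p[i\le La_k\,|\,K]\le4L\min(1,a_k/K)$. For $2\le s<\alpha+1$, we deduce from~\eqref{eq:trunc} that
\[ \E[|\eta|^s]\le1+4L\big(a_k^{s-2}\E[K^2;K\le a_k]+a_k\E[K^{s-1};K>a_k]\big)\lesssim La_k^s/k .\]
Fix $s\in(p,\alpha+1)$. The inequalities of Doob and Rosenthal, applied to $Y'$ after centering, give
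\[ \E[(\ol{Y'}_k)^s]\lesssim(k\E[\eta^2])^{s/2}+k\E[|\eta|^s]\lesssim(La_k)^s .\]
By H\"older's inequality, the contribution of $F_R$ to the expectation in the statement is at most $CL^3(La_k)^pe^{-R(1-p/s)}$. Summing over $R$ completes the proof.
\end{proof}

Set $V(w)=\sup_{k\geq1}ka_kH_k(w)$, which is finite by~\eqref{eq:U2}.

\begin{lemma}\label{lem:moments}
Fix $q\geq5$. Let $m\geq1$ and $w=(x,y)\in\N_0^2$ with $x\le\min(y,a_m)$. Then
\begin{equation}\label{eq:momX}
\E_w[(1+\ol X_m/a_m)^q;\tau>m]\lesssim\frac{V(w)}{ma_m}.
\end{equation}
If also $y\le a_m$, then
\begin{equation}\label{eq:momY}
\E_w[(1+\ol Y_m/a_m)^p;\tau>m]\lesssim\frac{V(w)}{ma_m}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V(w)$ and let $k_0\le m$ be the least $k\geq1$ with $a_k\geq x$. By Lemma~\ref{lem:free}, $H_{2k_0}(w)\geq H_{2k_0}(x,x)\gtrsim1$, so $V\gtrsim k_0a_{k_0}$. By repeated halving, choose $0=m_{-1}<m_0<\dots<m_J=m$ with $k_0\le m_0\le2k_0$ and $m_{j-1}=\lceil m_j/2\rceil$ for $j\geq1$. For all $j\geq0$ we then have
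\begin{equation}\label{eq:blocks}
m_j-m_{j-1}\geq m_j/3\quad\text{and}\quad H_{m_{j-1}}(w)\lesssim\frac V{m_ja_{m_j}} .
\end{equation}
Let $\Delta^X_j$ be the maximum of $X_l-X_{m_{j-1}}$ over $m_{j-1}\le l\le m_j$, and define $\Delta^Y_j$ in the same way. Then $\ol X_m\le x+\sum_j\Delta_j^X$ and $\ol Y_m\le y+\sum_j\Delta^Y_j$. We write $\|\cdot\|_q$ for the $L^q$ norm with respect to the measure $(ma_m/V)\p_w[\,\cdot\,;\tau>m]$, whose mass is at most $1$.

Fix $j$ and put $k=m_j$. By the Markov property, Lemma~\ref{lem:free}(i), \eqref{eq:blocks}, and~\eqref{eq:potter},
\[ \|\Delta_j^X/a_m\|_q^q\lesssim\frac{ma_m}{ka_k}\Big(\frac{a_k}{a_m}\Big)^q\lesssim\Big(\frac km\Big)^{(q-4)/3}.\]
This decays geometrically in $J-j$, so Minkowski's inequality gives~\eqref{eq:momX}.

For $Y$ we also use that the walk survives from time $k$ to time $m$. We have
\[ H_{m-k}(S_k)\lesssim(1+X_k/a_k)^3\frac k{a_k}\cdot\frac{a_m}m .\]
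This is trivial if $j=J$, and otherwise follows from~\eqref{eq:U1} because $m-k\geq m/3$. Applying Lemma~\ref{lem:block} from time $m_{j-1}$, we get
\[ \E_w[(\Delta_j^Y)^p;\tau>m]\lesssim\frac k{a_k}\cdot\frac{a_m}m\,a_k^p\,\E_w\big[(1+X_{m_{j-1}}/a_k)^{p+3};\tau>m_{j-1}\big].\]
The last expectation is at most $CV/(ka_k)$. This follows from~\eqref{eq:momX} at time $m_{j-1}$ if $j\geq1$, and from~\eqref{eq:blocks} if $j=0$. Therefore $\|\Delta_j^Y/a_m\|_p^p\lesssim(a_k/a_m)^{p-2}$. Since $p>2$, this also decays geometrically in $J-j$, and~\eqref{eq:momY} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
\noindent{\it Step 1.} We first show that for each $\epsilon>0$ there are $M,m_*$ such that, for $m,n,w$ as in the statement,
\begin{equation}\label{eq:tightV}
\p_w[E_{m,M},\ \tau>n]\le\epsilon\frac{V(w)}{na_n}.
\end{equation}
Consider the measure $\nu=(ma_m/V(w))\p_w[\,\cdot\,;\tau>2m]$. We apply the Markov property at time $2m$ and~\eqref{eq:U2}, followed by H\"older's inequality and Lemma~\ref{lem:moments}. This gives
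\[ \frac{na_n}{V(w)}\p_w[E_{m,M},\ \tau>n]\lesssim\int_{E_{m,M}}\Big(1+\frac{X_{2m}}{a_m}\Big)^5\Big(1+\frac{Y_{2m}}{a_m}\Big)^2d\nu\lesssim\nu(E_{m,M})^{1/2-1/p}.\]
By Lemma~\ref{lem:moments} and the Markov property at time $m$,
\[ \nu(E_{m,M})\lesssim M^{-p}+\sup\{H_m(x,y):\min(x,y)\le a_m/M\}.\]
Thus~\eqref{eq:tightV} follows from~\eqref{eq:nearbd}.

\noindent{\it Step 2.} It remains to show that $H_n(w)\gtrsim V(w)/(na_n)$ for $w\in\mathcal S$ with $|w|\le a_n$. For $w=(0,y)$ this follows from~\eqref{eq:h1}. In particular, the proposition holds for $w=0$. Let $M\geq2$ and $m_*$ be the constants which it provides there for $\epsilon=1/2$.

Now let $w=(x,x)$. For bounded $x$ it suffices to note that $H_n(w)\geq H_n(0)$. For large $x$, let $m$ be the largest integer with $Ma_m\le x$. Then $m_*\le m\le n$, and $V(w)\lesssim ma_m$ by~\eqref{eq:U2}. Off $E_{m,M}$, the point $S_m$ is dominated by $(x,x)$. Hence
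\[ \tfrac12H_{4n}(0)\le\p[E_{m,M}^c,\ \tau>4n]\le H_m(0)H_n(x,x).\]
By~\eqref{eq:h1} we obtain $H_n(x,x)\gtrsim ma_m/(na_n)$, as required.
\end{proof}

\section{Path scaling limit in finite volume}\label{sec:scaling}

We first treat the walk conditioned only on $\{\tau>n\}$. We then obtain the path of $G_n$ by joining two such walks with a bridge, as is done in \cite{dw} for walks with finite variance.

\subsection{The walk conditioned to survive}

\begin{proposition}\label{prop:meander}
Let $A\in[0,\infty)$ and let $w_n\in\N_0^2$ satisfy $w_n/a_n\to(0,A)$. If $A=0$, assume that $w_n\in\mathcal S$. Then the law of $S^{(n)}$ under $\p_{w_n}[\,\cdot\,|\,\tau>n]$ converges to a law $\mathcal M^A$ which does not depend on $(w_n)$. With positive $\mathcal M^A$-probability, the path ends in $(0,\infty)^2$.
\end{proposition}

\begin{proof}
In Steps~1 and~2 we condition only the first coordinate. In Step~3 we deduce the case $A>0$. In Step~4 we reduce the case $A=0$ to it by a coupling over many scales, a device familiar from the study of non-intersecting Brownian paths (see, e.g., \cite{lv}).

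\noindent{\it Step 1.} We show that $S^{(n)}$ converges under $\p[\,\cdot\,|\,\ul X_n\geq0]$, following Bolthausen \cite{bolthausen} and Doney \cite{doney}. Call $k\geq0$ a \emph{ladder time} if $X_j>X_k$ for all $j<k$. Let $\sigma_n$ be the least $k$ such that $X_{k+j}\geq X_k$ for $0\le j\le n$. It is the first ladder time which is not followed by another within $n$ steps. The pieces of $S$ between ladder times are i.i.d., so $(S_{\sigma_n+j}-S_{\sigma_n})_{j\le n}$ has the conditioned law.

Let $\sigma$ be the start of the first excursion of $W^1$ above its running infimum of length greater than $1$. Almost surely no excursion has length exactly $1$. The process $W$ does not jump at $\sigma$, because every jump of $W$ is a jump of $W^1$ and $0$ is regular for $(-\infty,0)$. It does not jump at $\sigma+1$, which is a predictable stopping time.

Couple the walks so that the convergence in Lemma~\ref{lem:free}(i) is almost sure. For $t$ slightly larger than $\sigma+1$, the unique minimum of $W^1$ on $[0,t]$ is at $\sigma$. The minimizers of $X$ on $[0,nt]$ are then $n\sigma+o(n)$, so $\limsup\sigma_n/n\le\sigma$. If $s$ is a subsequential limit of $\sigma_n/n$, then the running infimum of $W^1$ is constant on $(s,s+1)$, so $s\geq\sigma$. Thus $\sigma_n/n\to\sigma$, and the conditioned walk converges to $W^+=(W_{\sigma+t}-W_\sigma)_{t\le1}$.

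\noindent{\it Step 2.} We show that the same limit arises under $\p[\,\cdot\,|\,\ul X_n\geq-x]$ if $x=x_n=o(a_n)$. Let $T$ be the last ladder time in $[0,n]$. Given $T$ and the path up to $T$, the rest is a walk of length $n-T$ conditioned as in Step~1. It is therefore enough to show, for each $\delta\in(0,1)$, that the conditional probability of
\[ F=\{T>\delta n\}\cup\Big\{\max_{k\le T}|S_k|>\delta a_n\Big\}\]
tends to $0$.

Let $m=\lfloor n/2\rfloor$. If $T>m$ and $\ul X_n\geq-x$, then $\min_{m\le k\le n}X_k\in[-x,0]$. As the infimum of $W^1$ has a continuous law, the Markov property at time $m$ gives $\p[T>m,\ \ul X_n\geq-x]=o(\p[\ul X_m\geq-x])$. This is $o(\p[\ul X_n\geq-x])$, since by the Harris inequality
\[ \p[\ul X_n\geq-x]\geq\p[\ul X_m\geq-x]\ \p\Big[\min_{m\le k\le n}X_k\geq0\Big]\gtrsim\p[\ul X_m\geq-x].\]

Next, let $T'$ be the first time that $X<-x$, and define $F'$ as $F$ with $T'$ in place of $T$. By Lemma~\ref{lem:free}(i), $\p[F']\to0$. Let $N$ be the number of ladder times before $T'$. The ladder heights are i.i.d., so $\p[N>i+j]\le\p[N>i]\p[N>j]$. Summing over $i,j\geq0$ gives $\E[N^2]\le2\E[N]^2$, and hence $\E[N;F']=o(\E[N])$. Decomposing according to the value of $T$, we have
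\begin{gather*}
\p[\ul X_n\geq-x]\geq h_n(\infty)\,\E[N;(F')^c],\\
\p[F,\ T\le m,\ \ul X_n\geq-x]\le h_{n-m}(\infty)\,\E[N;F'] .
\end{gather*}
Since $h_{n-m}(\infty)\asymp h_n(\infty)$, the claim follows.

\noindent{\it Step 3.} By Proposition~\ref{prop:survival}, $\p[\ul Y_n\geq-b\,|\,\ul X_n\geq0]=h_n(b)/h_n(\infty)$. By~\eqref{eq:h2}, the probability that the second coordinate of $W^+$ stays in $[-A,\infty)$ is thus a positive and continuous function of $A>0$. Together with Step~2, this proves the convergence for $A>0$. The limit is $(0,A)+W^+$ conditioned to stay in the quadrant.

\noindent{\it Step 4.} Let $A=0$. Fix $\epsilon>0$, let $M,m_*$ be as in Proposition~\ref{prop:tight}, and set $I_k=[a_k/M,Ma_k]^2$. By Lemma~\ref{lem:bridge} and compactness, there is $\delta\in(0,1)$ such that for all large $k$,
\begin{equation}\label{eq:harnack}
\delta\le a_k^2Q_k(z,z')\le\delta^{-1}\quad\text{for}\quad z\in I_k,\ z'\in I_{2k},\ z'-z\in\Lambda_k .
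\end{equation}
Choose $J$ with $(1-\delta^2/2)^J\le\epsilon$. Then choose $s>0$ so small that $m=\lfloor sn\rfloor$ satisfies $2^{J+2}m\le n$ and $Ma_{2^Jm}\le\epsilon a_n$ for large $n$. Let $w_n'=(0,y_n')$, where $a_m-\iota<y_n'\le a_m$ and $w_n'-w_n\in\Lambda_0$. For large $n$, Proposition~\ref{prop:tight} applies to both $w_n$ and $w_n'$ at each of the times $2^jm$, $0\le j\le J$.

Let $k=2^jm$ with $j<J$. Given $\tau>n$, the walks from $w_n$ and from $w_n'$ are Markov chains with the same transition probabilities. From time $k$ to time $2k$, these are
\[ \pi(z,z')=Q_k(z,z')H_{n-2k}(z')/H_{n-k}(z).\]
Call $z\in w_n+\Lambda_k$ \emph{good} if $z\in I_k$ and $\pi(z,I_{2k})\geq1/2$. By Proposition~\ref{prop:tight} and Markov's inequality, each walk is at a good point at time $k$ with probability at least $1-3\epsilon$. Let $\nu$ be the probability measure on $I_{2k}\cap(w_n+\Lambda_{2k})$ proportional to $H_{n-2k}$. By~\eqref{eq:harnack}, $\pi(z,\cdot)\geq(\delta^2/2)\nu$ for every good $z$.

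We can therefore couple the two walks so that they meet at time $2k$ with probability at least $\delta^2/2$ whenever both are at good points at time $k$, and so that they stay together after such a meeting. The probability $d_j$ that they have not met in this way by time $2^jm$ satisfies
\[ d_{j+1}\le d_j-\tfrac12\delta^2(d_j-6\epsilon),\]
so $d_J\le7\epsilon$. Off an event of probability $2\epsilon$, both walks stay in $[0,\epsilon a_n]^2$ up to time $2^Jm$. The rescaled paths are thus within uniform distance $\epsilon$ with probability at least $1-9\epsilon$.

The Skorokhod topology is induced by a complete separable metric which is bounded by the uniform distance \cite[Section~12]{billingsley}. In the associated Prokhorov metric, the two laws are within $9\epsilon$ of each other. The laws started from $w_n'$ converge by Step~3, since $y_n'/a_n\to s^{1/\alpha}>0$. As $\epsilon$ was arbitrary, the laws started from $w_n$ form a Cauchy sequence and so converge. Interleaving two sequences of starting points shows that the limit does not depend on $(w_n)$.

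Finally, for any $A\geq 0$ take $w_n=(0,\lfloor Aa_n\rfloor)$. By~\eqref{eq:h1}, $\E_{w_n}[H_n(S_n)\,|\,\tau>n]=H_{2n}(w_n)/H_n(w_n)\gtrsim1$. In view of~\eqref{eq:nearbd}, the endpoint under $\mathcal M^A$ cannot lie on the axes almost surely.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Suppose that $w_n$ and $\wh w_n'$ satisfy the assumptions of Proposition~\ref{prop:meander} with limits $(0,A)$ and $(0,B)$, and that $w_n'-w_n\in\Lambda_n$. Let $m=\lfloor n/3\rfloor$. We cut a path from $w_n$ to $w_n'$ into its first $m$ steps, its middle $n-2m$ steps, and the reversal of its last $m$ steps, and we rescale each piece according to its own length. Under the measure
\[ \frac{a_m^2}{H_m(w_n)H_m(\wh w_n')}\,\p_{w_n}[\,\cdot\,,\ \tau>n,\ S_n=w_n'],\]
the pieces are obtained as follows. Sample two independent walks from $w_n$ and $\wh w_n'$, each conditioned on $\tau>m$, and call their endpoints $z$ and $\wh z'$. Then take the middle piece according to $a_m^2\p_z[\,\cdot\,,\ \tau>n-2m,\ S_{n-2m}=z']$.

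We always have $z'-z\in\Lambda_{n-2m}$, and the mass of this last measure is bounded by Lemma~\ref{lem:free}(iii). The two outer pieces converge by Proposition~\ref{prop:meander}, and we may couple them so that they converge almost surely. Let $A'=3^{1/\alpha}A$ and $B'=3^{1/\alpha}B$. By Lemma~\ref{lem:bridge} and dominated convergence, the measure on triples converges weakly to
\[ \iota\,\mathcal M^{A'}(df_1)\,\mathcal M^{B'}(df_3)\,\mathcal B^{f_1(1),\wh{f_3(1)}}(df_2).\]
Its mass is finite, and it is positive by the last assertions of Proposition~\ref{prop:meander} and Lemma~\ref{lem:bridge}. In particular,
\begin{equation}\label{eq:positive}
\frac{a_m^2Q_n(w_n,w_n')}{H_m(w_n)H_m(\wh w_n')}\quad\text{converges to a limit in }(0,\infty).
\end{equation}
The rescaled pieces lie in the closed set of paths which are continuous at time $1$, on which reversal and concatenation are continuous. Reassembling them gives $S^{(n)}$, up to spatial factors which tend to $3^{-1/\alpha}$ and a time change within $O(1/n)$ of the identity. Hence $S^{(n)}$ converges in law under $\p_{w_n}[\,\cdot\,|\,\tau>n,S_n=w_n']$, and the limit depends on $(w_n,w_n')$ only through $(A,B)$. Call it $\exc^{A,B}$. Taking $w_n=(0,b_n)$ and $w_n'=(c_n,0)$ proves (ii), provided that this process is the limit in (i).

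To prove (i), let $n,b_n,c_n$ be multiples of $\iota$ with $b_n/a_n\to A$ and $c_n/a_n\to B$, where $b_n=0$ if $A=0$ and $c_n=0$ if $B=0$. For $\epsilon>0$ let $x=\lfloor\epsilon a_n\rfloor$. By Lemma~\ref{lem:bridge}, the conditioned walk from $(x,b_n+x)$ to $(c_n+x,x)$ converges to the conditioned bridge of (i), translated by $(\epsilon,\epsilon)$. Given $\epsilon_j\to0$, choose $n_j\uparrow\infty$ so that for $(\epsilon,n)=(\epsilon_j,n_j)$ these two laws are within Prokhorov distance $1/j$. Along $(n_j)$ the endpoints satisfy the assumptions made at the start of the proof. The conditioned walks therefore converge to $\exc^{A,B}$, and so do the conditioned bridges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
It remains to prove~\eqref{eq:asymp}. Write $b=b_n$ and $c=c_n$. By reversal we may assume that $l=b-c\geq0$, so that $A\geq B$. The points $(x,y)=(c+2-k,-b-2-k)$ in~\eqref{eq:exactP} have $x-y=b+c+4$ and $x+y=-(l+2k)$. Put $\theta_\pm=(\theta_1\pm\theta_2)/2$. Averaging~\eqref{eq:fourier} over $(x,y)$ and $(-y,-x)$ gives
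\[ P_{n+2}(x,y)=\frac\iota{4\pi^2}\int_{\mathcal D}\phi(\theta)^{n+2}e^{-i(b+c+4)\theta_-}\cos((l+2k)\theta_+)d\theta .\]
With $\sinc x=x^{-1}\sin x$, we have
\[ \cos(l\theta_+)-\cos((l+2k)\theta_+)=2k(k+l)\theta_+^2\sinc(k\theta_+)\sinc((k+l)\theta_+).\]
We rescale $\theta$ by $a_n$ and use the bound of Lemma~\ref{lem:free}(iii) to apply dominated convergence. Uniformly in $1\le k\le c+1$, the $k$th difference in~\eqref{eq:exactP} equals $2\iota k(k+l)a_n^{-4}(I(k/a_n)+o(1))$, where
\[ I(s)=\frac1{4\pi^2}\int_{\R^2}\theta_+^2\sinc(s\theta_+)\sinc((s+A-B)\theta_+)e^{-i(A+B)\theta_-}\E[e^{i\theta\cdot W_1}]d\theta \]
is bounded and continuous. By telescoping,
\[ \sum_{k=1}^{c+1}2k(k+l)(2k+l)=(b+1)(b+2)(c+1)(c+2).\]
Give the point $k/a_n$ a probability proportional to the $k$th term of this sum. These measures converge to the probability measure $\pi_{A,B}$ on $[0,B]$ with density proportional to $s(s+A-B)(2s+A-B)$, where $\pi_{A,0}$ is the point mass at $0$. Therefore
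\begin{equation}\label{eq:Phi}
\frac{p_0^2n^2a_n^4\,Q_n((0,b),(c,0))}{\iota(b+1)(b+2)(c+1)(c+2)}\to\int I\,d\pi_{A,B}=:\Phi(A,B)=:\Phi(B,A).
\end{equation}
The limit is positive by~\eqref{eq:positive} and~\eqref{eq:h1}. For $A=B=0$ it equals $I(0)=-\frac14(\partial_x+\partial_y)^2g(0)$. Now~\eqref{eq:asymp} follows from~\eqref{eq:ZQ}.
\end{proof}

\section{Benjamini-Schramm convergence}\label{sec:local}

We now drop~\eqref{eq:hyp} and work in the setting of Theorem~\ref{thm:local}. As in \cite{km1}, we transfer the local statistics of an i.i.d.\ sequence to the conditioned path by showing that the conditioning has subexponential cost. The choice~\eqref{eq:tilt} of the step law is analogous to the one made for simply generated trees \cite{janson}. The law $\mu_d$ may have a drift, in which case no bounded window of steps certifies that all edges at a vertex have been found. We deal with this by counting the edges whose endpoints are far apart in time. For uniform bipolar orientations, quenched local convergence was proved in \cite{bm}.

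\subsection{Definition of the limit}\label{subsec:limit}

The function $\mathcal L$ is lower semicontinuous, and it is strictly convex where it is finite. It is finite somewhere because the weights grow at most exponentially, and it tends to infinity as $|\theta|\to\infty$ because $d\in\mathcal C$. It thus has a unique minimizer $\theta_*$. Every step has $s_1\le1$ and $s_2\geq-1$, so $\mathcal L$ remains finite when $\theta_1$ is increased or $\theta_2$ is decreased. The one-sided derivatives at $\theta_*$ in these directions are non-negative, which means that
\[ \sum_ss_1\mu_d(s)\geq\gamma\geq0\quad\text{and}\quad\sum_ss_2\mu_d(s)\le-\beta\le0 .\]
For the bi-infinite walk with step law $\mu_d$, it follows that a.s.\ $\inf_{m\le0}X_m=\inf_{m\geq0}Y_m=-\infty$. The indices~\eqref{eq:ends} are therefore defined for all $m\in\Z$. We let $G$ be the graph with a vertex $v_k$ for each step $k$ equal to $(1,-1)$, and an edge $e_m$ from $v_{k_-(m)}$ to $v_{k_+(m)}$ for each $m\in\Z$. The rooted graph $(G,\rho)$ is $(G,v_0)$ conditioned on step $0$ being $(1,-1)$.

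\subsection{The cost of the conditioning}

Let $F_n$ be the event that the walk with step law $\mu_d$ started from $(0,b_n)$ stays in $\N_0^2$ for $n$ steps and ends at $(c_n,0)$. Given $F_n$, the walk encodes $G_n$.

\begin{proposition}\label{prop:cost}
We have $\p[F_n]=e^{-o(n)}$.
\end{proposition}

\begin{proof}
Since $(c_n,-b_n)=nd+o(n)$, we have $\p[F_n]=Z_n(b_n,c_n)(\min\mathcal L)^{-n}e^{o(n)}$. We must thus show that $\liminf Z_n(b_n,c_n)^{1/n}\geq\min\mathcal L$. Setting $\weight_k=0$ for $k>N$ can only decrease $Z_n$, and for large $N$ it preserves $\iota$ and the condition $d\in\mathcal C$. The corresponding functions $\mathcal L_N$ are continuous, have compact sublevel sets, and increase to $\mathcal L$. Hence $\min\mathcal L_N\uparrow\min\mathcal L$. We may therefore assume that there are finitely many steps of positive weight. In this case $\mu_d$ has mean exactly $d$.

Fix $j\geq1$ with $\weight_{j+2}>0$, let $\epsilon>0$ be small, and put $l=\lfloor\epsilon n\rfloor$. We require the path to begin with $2l$ steps $(0,j)$ followed by $l$ steps $(1,-1)$, and to end with $l$ steps $(1,-1)$ followed by $2l$ steps $(-j,0)$. This has probability at least $e^{-C\epsilon n}$. The remaining $n-6l$ steps must lead from
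\[ w=(l,\ b_n+(2j-1)l)\quad\text{to}\quad w'=(c_n+(2j-1)l,\ l)\]
within the quadrant. Note that $w'-w\in\Lambda_{n-6l}$ and $w'-w=nd+O(\epsilon n)$.

The homomorphism $(N_s)\mapsto\sum_sN_s(1,s)$ maps the integer vectors indexed by the steps of positive weight onto the lattice $\{(N,z):z\in\Lambda_N\}$, so it has a linear right inverse. Using it to correct the vector $(\lfloor n\mu_d(s)\rfloor)$, we find non-negative integers $N_s=n\mu_d(s)+O(\epsilon n)$ with $\sum_sN_s=n-6l$ and $\sum_sN_ss=w'-w$. By Stirling's formula, the remaining steps have exactly these multiplicities with probability at least $e^{-C\epsilon n}$ for large $n$.

Given the multiplicities, the order of these steps is uniform. By Hoeffding's inequality for sampling without replacement, the path then stays within distance $l$ of the segment $[w,w']\subseteq[l,\infty)^2$ with probability tending to $1$. Thus $\p[F_n]\geq e^{-C\epsilon n}$ for large $n$, and $\epsilon$ was arbitrary.
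\end{proof}

Let $f$ be a bounded function of a fixed number of consecutive steps. For i.i.d.\ steps, the bounded differences inequality shows that the average of $f$ along the path deviates from its mean by more than $\epsilon$ with probability exponentially small in $n$. By Proposition~\ref{prop:cost}, the same holds for the path of $G_n$. We refer to this as \emph{concentration of local averages}.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
In $G_n$ or in $G$, call $e_m$ \emph{$L$-short} if both indices $k_\pm(m)$ exist and lie in $[m-L,m+L]$, and \emph{$L$-long} otherwise. This depends only on steps $m-L,\dots,m+L$. For the bi-infinite i.i.d.\ sequence, the probability $\eta(L)$ that $e_0$ is $L$-long tends to $0$ as $L\to\infty$.

Fix $r\in\N$ and $\epsilon>0$. Choose $L_1\le\dots\le L_{r+1}$ successively so that
\[ 2(2D_j+1)\eta(L_j)\le2^{-j}\epsilon,\quad\text{where}\quad D_j=2(L_1+\dots+L_{j-1}).\]
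Call an index $k$ \emph{bad} if, for some $j\le r+1$, an $L_j$-long edge has an endpoint $v_{k'}$ with $|k'-k|\le D_j$. Each $L_j$-long edge accounts in this way for at most $2(2D_j+1)$ bad indices. By stationarity, the index $0$ is bad in $G$ with probability at most $\epsilon$. By concentration of local averages, $G_n$ has at most $2\epsilon n$ bad indices, off an event of exponentially small probability.

Suppose that $v_k$ is a vertex and $k$ is not bad. By induction on $j\le r+1$, every vertex within distance $j-1$ of $v_k$ is of the form $v_{k'}$ with $|k'-k|\le D_j$, and all edges incident to it are $L_j$-short. The ball of radius $r$ around $v_k$ thus coincides with the ball $B'(k)$ of radius $r$ in the subgraph of $L_{r+1}$-short edges. In particular, since $\epsilon$ is arbitrary, $G$ is a.s.\ locally finite.

The event that step $k$ is $(1,-1)$ and $B'(k)\cong G'$ is determined by the steps within a bounded distance of $k$. It is determined by them in the same way in $G_n$ as in $G$, except for a bounded number of $k$ near $0$ and $n$. We apply concentration of local averages to this event and to the event that step $k$ is $(1,-1)$. Off an event of exponentially small probability, the proportion of vertices $v_k$ of $G_n$ with $B'(k)\cong G'$ is then within $\epsilon$ of the probability that $B'(0)\cong G'$ in $(G,\rho)$. Replacing $B'$ by the true balls changes each of these two quantities by at most $3\epsilon/\mu_d(1,-1)$. Since $\epsilon$ was arbitrary, this proves the second assertion of the theorem. The first follows by taking expectations.
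\end{proof}

\begin{remark}
In \cite[Section~5]{km1} the root is the upper endpoint of $e_m$ for a uniform time $m$. With this choice the limit is $(G,v_{k_+(0)})$, with no conditioning on step $0$. The same proof applies, because few edges are $L$-long when $L$ is large and each vertex is incident to at most $2L+1$ edges which are $L$-short.
\end{remark}

\end{document}
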